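\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}\def\R{\mathbb R}\def\Q{\mathbb Q}\def\Z{\mathbb Z}
\def\T{\mathbb T}\def\D{\mathbb D}\def\K{\mathbb K}\def\B{\mathbb B}
\def\cH{\mathcal H}\def\cS{\mathcal S}\def\cR{\mathcal R}\def\cV{\mathcal V}\def\cZ{\mathcal Z}
\def\h{\mathfrak h}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[The Dixmier property for Cherednik algebras]
{The Dixmier property for Cherednik algebras and for the quantised Painlev\'e monodromy manifolds}
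\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we prove the analogue of the Dixmier conjecture for the double affine Hecke algebras of irreducible affine root systems of every rank, including type $\check{C_n}C_n$. If $q$ is not a root of unity, every injective endomorphism of the spherical sub-algebra is an automorphism. For generic Hecke parameters, every endomorphism of the whole Cherednik algebra is an automorphism. We also prove the first statement for the seven confluent Zhedanov algebras, thus covering the quantised monodromy manifolds of all Painlev\'e equations.

The main step is a rigidity theorem, saying that embeddings of spherical sub-algebras act linearly on Newton polytopes. It follows from the equality case of the Blaschke--Santal\'o inequality. As a further consequence, we show that Cherednik's modular group is, up to explicit finite groups, the full automorphism group of the spherical sub-algebra.
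\end{abstract}

\tableofcontents

\section{Introduction}

Many symmetries of the Painlev\'e equations and of the polynomials in the $q$-Askey scheme are isomorphisms within a single family of algebras. The spherical sub-algebra of the Cherednik algebra of type $\check{C_1}C_1$ quantises the monodromy manifold of the sixth Painlev\'e equation \cite{O}, and it is a quotient of the Zhedanov algebra, which governs the Askey--Wilson polynomials \cite{K}. Mazzocco \cite{M} extended this picture by confluence to all other Painlev\'e equations. The braid group action of Painlev\'e VI and the dualities between families of $q$-polynomials then appear as isomorphisms of these algebras \cite{M,M2,KM}. In higher rank the same role is played by the projective action of the modular group discovered by Cherednik \cite{Ch,IS}.

All these transformations were found by construction, and one would like to know whether there are any others. A stronger question is whether such an algebra can be mapped onto a proper part of itself. For the Weyl algebra this is the first problem of Dixmier \cite{D}, which in arbitrary rank is stably equivalent to the Jacobian conjecture \cite{T,BK}. Its $q$-analogue is known for simple one-parameter quantum tori \cite{R} and for some generalised Weyl algebras \cite{KL}. Those proofs start from the units of the algebra, while the spherical sub-algebras have only scalar units. We know of no published theorem on the endomorphisms of Cherednik algebras, nor of a determination of their automorphisms in rank larger than one.

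Let $\cH$ be the Cherednik algebra (double affine Hecke algebra) of an irreducible affine root system, in any of the three settings of Macdonald's book \cite{Mac}. These include the type $\check{C_n}C_n$. We assume throughout that $q$ is not a root of unity and that the symmetriser $e$ is defined, and we put $\cS=e\cH e$. All algebras and homomorphisms are unital and over $\C$.

\begin{df}\label{df:generic}
The Hecke parameters of $\cH$ are \emph{generic} if the subgroup of $\C^\star$ that they generate contains no positive power of $q$.
\end{df}

Our main result is the following:

\begin{theorem}\label{th:dixmier}
Every injective endomorphism of $\cS$ is an automorphism. If the Hecke parameters are generic, then every endomorphism of $\cS$ or of $\cH$ is an automorphism.
\end{theorem}

We deduce it from a statement about embeddings of one spherical sub-algebra into another. The algebra $\cS$ consists of $q$-difference operators invariant under the finite Weyl group $W$. The exponents of the multiplication and shift operators form a lattice $\Lambda$ with a symplectic form $\omega$. We show in Section \ref{se:basis} that every non-zero $f\in\cS$ has a Newton polytope $\Delta(f)\subset\Lambda_\R$, although its coefficients are rational functions.

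\begin{theorem}\label{th:rigid}
Let $\cS'$ and $\cS$ be spherical sub-algebras of the same rank, with arbitrary parameters and with $|W'|\le|W|$. For every injective homomorphism $\phi:\cS'\to\cS$ there is an embedding of lattices $g:\Lambda'\to\Lambda$ such that
$$
gW'g^{-1}=W,\qquad \Delta(\phi(f))=g\,\Delta(f)\quad\hbox{for all } f\neq0 .
$$
If $g$ is bijective, so is $\phi$.
\end{theorem}

The next result concerns automorphisms. Let $N$ be the group of automorphisms of $\Lambda$ which preserve $\omega$ and normalise $W$.

\begin{theorem}\label{th:aut}
The map $\phi\mapsto g$ is a homomorphism $\Aut(\cS)\to N/W$, whose kernel embeds in the finite group $\Hom(\Lambda,\C^\star)^W$. Suppose that $\cH$ is the self-dual algebra of \cite{Ch} attached to a reduced root system $R$, with root lattice $Q$ and weight lattice $P$. Then there is an exact sequence
$$
1\to\Hom(P/Q,\C^\star)^2\to\Aut(\cS)\to\big(SL_2(\Z)\times\Aut(R)/W\big)/\{\pm1\}\to1 .
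$$
\end{theorem}

For example $\Aut(\cS)=PSL_2(\Z)$ for the self-dual algebras of types $G_2$, $F_4$, $E_8$. In type $\check{C_n}C_n$, the group $\Aut(\cS)$ is an extension of a subgroup of $PSL_2(\Z)$ by a group of order at most four.

Finally we turn to the other Painlev\'e equations. We write the spherical sub-algebras of the confluent Cherednik algebras of \cite{M} in a uniform way, as in \cite{CMR}:

\begin{df}\label{df:conf}
The \emph{confluent Zhedanov algebra} $\cZ$ is generated by $X_1,X_2,X_3$ with relations
\begin{align}
q^{\frac12}X_2X_1-q^{-\frac12}X_1X_2&=(q-q^{-1})\epsilon_3X_3-(q^{\frac12}-q^{-\frac12})\omega_3,\label{z1}\\
q^{\frac12}X_3X_2-q^{-\frac12}X_2X_3&=-(q^{\frac12}-q^{-\frac12})\omega_1,\label{z2}\\
q^{\frac12}X_1X_3-q^{-\frac12}X_3X_1&=(q-q^{-1})\epsilon_2X_2-(q^{\frac12}-q^{-\frac12})\omega_2,\label{z3}
\end{align}
and the quantum cubic relation
\begin{equation}\label{z4}
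q^{\frac12}X_2X_1X_3-q\epsilon_2X_2^2-q\epsilon_3X_3^2+q^{-\frac12}\omega_1X_1+q^{\frac12}\omega_2X_2+q^{\frac12}\omega_3X_3=\omega_4 ,
\end{equation}
where the constants are chosen according to the following table:
$$
\begin{array}{|c||c|c|l|}\hline
&\epsilon_2&\epsilon_3&\\ \hline
PV&1&1&\omega_1\ne0\\
PIV&0&1&\omega_1\omega_2\ne0\\
PIII&1&1&\omega_1=0,\ \omega_4\ne0\\
PIII^{D_7}&1&1&\omega_1=\omega_4=0,\ \omega_2\omega_3\ne0\\
PIII^{D_8}&1&1&\omega_1=\omega_2=\omega_4=0,\ \omega_3\ne0\\
PII&0&1&\omega_2=0,\ \omega_1\omega_4\ne0\\
PI&0&0&\omega_2=0,\ \omega_1\omega_3\omega_4\ne0\\ \hline
\end{array}
$$
\end{df}

\begin{theorem}\label{th:conf}
Every injective endomorphism of a confluent Zhedanov algebra is an automorphism.
\end{theorem}

Together with Theorem \ref{th:dixmier} in type $\check{C_1}C_1$, this covers the quantised monodromy manifolds of all Painlev\'e equations.

Let us describe the idea of the proof of Theorem \ref{th:rigid}. An embedding pulls back valuations, and this gives a piecewise linear symplectic map between the duals of the two lattices. The preimage of a Euclidean ball under this map is a convex body $C$. Since the map is symplectic, $C$ cannot be too small. Since $\phi$ is injective, the polar body of $C$ cannot be too small either. The Blaschke--Santal\'o inequality then forces $C$ to be an ellipsoid, so that the map is linear.

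Several ingredients come from earlier work. Newton polygons were brought to this problem by Dixmier \cite{D}, and the use of commutators to extract the parameter $q$ from a skew field is due to Alev and Dumas \cite{AD}. March\'e and Simon \cite{MS} computed the automorphisms of commutative character varieties through their action on valuations; for cubic surfaces see \cite{E}. Our basis of $\cS$ is built from alcove walks, in the manner of \cite{LP,RY}. It is modelled on the theta functions of \cite{GHK}, and the count in Section \ref{se:conf} is a version of the charge of a log Calabi--Yau surface used there.

\begin{remark}
The hypotheses cannot simply be dropped. For special parameters $\cS$ has one-dimensional representations, which give non-injective endomorphisms. For $q=1$ and trivial Hecke parameters, doubling all exponents is injective and not surjective. We do not treat the non-spherical confluent Cherednik algebras, nor confluences in higher rank.
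\end{remark}

The plan of the paper is the following. Section \ref{se:background} contains background material. In Section \ref{se:basis} we construct the basis of $\cS$, and in Section \ref{se:pl} the piecewise linear map. In Section \ref{se:rigid} we prove Theorems \ref{th:rigid} and \ref{th:dixmier}. Section \ref{se:aut} is devoted to automorphisms and Section \ref{se:conf} to the confluent algebras.

\section{Notation and background on Cherednik algebras}\label{se:background}

We fix a logarithm of $q$, so that $r\mapsto q^r$ is defined and injective on $\Q$.

\subsection{The quantum torus and its valuations}

Let $W$ be an irreducible Weyl group acting on the Euclidean space $\h$ of dimension $n$. Let $L,L'\subset\h$ be the lattices attached to the affine root system in \cite[(1.4.1)--(1.4.3)]{Mac}, and let $W$ act diagonally on $\Lambda=L\oplus L'$. The quantum torus $\T_q$ has basis
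$$
Z^\gamma=X^\nu\tau^\lambda,\quad \gamma=(\nu,\lambda)\in\Lambda,\qquad\hbox{where}\quad
\tau^\lambda X^\nu=q^{-\langle\lambda,\nu\rangle}X^\nu\tau^\lambda .
$$
Thus $Z^\gamma Z^{\gamma'}=q^{\omega(\gamma,\gamma')}Z^{\gamma'}Z^\gamma$ for a non-degenerate rational symplectic form $\omega$. We write $\D$ for the skew field of fractions of $\T_q$, $\C[X]$ for the ring of Laurent polynomials, $\K$ for its field of fractions, and $\B=\bigoplus_\lambda\K\tau^\lambda\subset\D$ for the ring of $q$-difference operators.

All valuations are real valued and trivial on $\C^\star$. Every $v\in\cV=\Hom(\Lambda,\R)$ defines a \emph{monomial} valuation of $\D$ by
$$
v\Big(\sum a_\gamma Z^\gamma\Big)=\min\{v(\gamma):a_\gamma\ne0\}.
$$
We call $v$ \emph{generic} if it is injective on $\Lambda$. In that case the residue field is $\C$, and each non-zero element of the completion $\widehat\D_v$ has a leading term $aZ^\gamma$. We call $\gamma$ its \emph{leading exponent}.

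For $f\in\D^\star$ the function $v\mapsto v(f)$ is continuous and piecewise linear, with finitely many slopes, all in $\Lambda$. If it is concave, it equals $\min_{\Delta(f)}v$ for a unique lattice polytope $\Delta(f)$, and we say that $f$ has \emph{Newton polytope} $\Delta(f)$.

\begin{lm}\label{lm:mono}
The algebra $\T_q$ is simple, and every valuation of $\D$ is monomial. A valuation of $\K$ which is invariant under a subgroup of finite index of the shifts $\tau^\lambda$ is monomial.
\end{lm}

\begin{proof}
Conjugation by monomials multiplies the terms of $f\in\T_q$ by pairwise distinct characters of $\Lambda$. Hence each term is a linear combination of conjugates of $f$. It therefore lies in the ideal generated by $f$, and its valuation is at least that of $f$. The same argument applies to $\K$.
\end{proof}

\subsection{The basic representation}

We follow \cite[Chapter 4]{Mac}. The extended affine Weyl group $\widehat W=W\ltimes L'$ acts on $\h$, with $\tau^\lambda$ acting as the translation by $\lambda$. Let $\mathcal A$ be the fundamental alcove, $\Omega$ its stabiliser, $a_0,\dots,a_n$ the simple affine roots and $s_0,\dots,s_n$ their reflections. By an affine root we mean a $\widehat W$-translate of some $a_i$. For $a=\langle\alpha,\cdot\rangle+k$ put $X^a=q^kX^\alpha$ and
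$$
c_a=\frac{(1-t_au_aX^a)(1+t_au_a^{-1}X^a)}{t_a(1-X^{2a})},\qquad b_a=t_a-c_a .
$$
The \emph{Hecke parameters} $t_a,u_a\in\C^\star$ are constant on $\widehat W$-orbits, and $u_a=t_a$ except for the two orbits of type $\check{C_n}C_n$ for which $2a$ is also a root. Note that $v(c_a)=0$ for all $v\in\cV$.

Since the basic representation is faithful, $\cH$ is the sub-algebra of $\K\rtimes\widehat W$ generated by $\C[X]$, $\Omega$ and the elements $T_i=c_{a_i}s_i+b_{a_i}$. The usual products $T_{\hat w}$, $\hat w\in\widehat W$, form a basis of $\cH$ as a left $\C[X]$-module, and $T_{\hat w}X^\nu\equiv\hat w(X^\nu)T_{\hat w}$ modulo shorter elements of this basis.

\subsection{The spherical sub-algebra}

For a standard parabolic subgroup $W_I\subset W$, let $\mathbf c_I$ be the product of the $c_{-a}$ over the positive roots $a$ of $W_I$. Then $\mathcal P_I=\sum_{w\in W_I}w(\mathbf c_I)$ is a constant, equal up to a monomial to the Poincar\'e polynomial of $W_I$. The symmetriser of the Hecke algebra of $W_I$ is
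$$
e_I=\mathcal P_I^{-1}\sum_{w\in W_I}w\,\mathbf c_I ,
$$
see \cite[\S5.5]{Mac}. It satisfies $e_I\C[X]e_I=\C[X]^{W_I}e_I$. For $W_I=W$ we omit the index. Our standing assumption is $\mathcal P\ne0$, and it implies $\mathcal P_I\neq0$ for all $I$.

Put $\Res(\sum_wh_ww)=\sum_wh_w$ for $h_w\in\B$. Since $we=e$, we have $he=\Res(h)e$. Hence $\Res$ embeds $\cS=e\cH e$ as a sub-algebra of $\B^W$, and $\Res(ehe)=\Res(eh)$. From now on we identify $\cS$ with its image, which contains $\C[X]^W$.

\section{A basis of the spherical sub-algebra and Newton polytopes}\label{se:basis}

\begin{prop}\label{pr:basis}
The algebra $\cS$ has a basis $\theta_\gamma$, indexed by the $W$-orbits in $\Lambda$, such that
\begin{equation}\label{eq:theta}
v(\theta_\gamma)=\min_{w\in W}v(w\gamma)\qquad\hbox{for all } v\in\cV .
\end{equation}
Every element of $\B^W$ has the form $p^{-1}f$ with $p\in\C[X]^W$ and $f\in\cS$.
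\end{prop}

\begin{proof}
Let $\gamma=(\nu,\lambda)$ with $\lambda$ dominant. Let $\hat w$ be the shortest element of $W\tau^\lambda W$, so that $\hat w(0)=\lambda$. The walls between $\mathcal A$ and $\hat w\mathcal A$ are those of the affine roots $\beta$ with $\beta(0)>0>\beta(\lambda)$. Join a general point of $\mathcal A$ near $0$ to a general point of $\hat w\mathcal A$ near $\lambda$ by a segment. It crosses these walls in some order $\beta_1,\dots,\beta_l$, with
$$
\beta_j(r_j\lambda)=0,\qquad 0<r_1\le\dots\le r_l<1 ,
$$
and it determines a reduced expression $\hat w=s_{i_1}\cdots s_{i_l}\pi$, $\pi\in\Omega$. Moving all reflections to the right we get
$$
T_{\hat w}=(c_{\beta_1}+b_{\beta_1}s_{\beta_1})\cdots(c_{\beta_l}+b_{\beta_l}s_{\beta_l})\,\hat w .
$$
If we add a Laurent polynomial to $b_{\beta_j}$, the factor $T_{i_j}$ changes by a Laurent polynomial, so the product stays in $\cH$.

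We use this freedom as follows. Put $z=X^{\beta_j}$ and let $m\in\Z$. Modulo Laurent polynomials, $b_{\beta_j}$ equals $\rho=z^mp(z)/(1-z^2)$ for some polynomial $p$ with $\deg p\le1$. Considering the three possible signs of $v(z)$, we see that $v(\rho)\geq k\,v(z)$ for all $v\in\cV$ and all real $k\in[m-1,m]$. Let $\bar s_j\in W$ be the linear part of $s_{\beta_j}$. Since $\nu-\bar s_j\nu$ is proportional to the exponent of $z$, we can choose $\rho_j\equiv b_{\beta_j}$ with
\begin{equation}\label{eq:rho}
v(\rho_j)\ge r_j\,v(\nu-\bar s_j\nu)\qquad\hbox{for all }v .
\end{equation}
Define
$$
\Theta_{\nu,\lambda}=(c_{\beta_1}+\rho_1s_{\beta_1})\cdots(c_{\beta_l}+\rho_ls_{\beta_l})\,X^\nu\hat w\in\cH .
$$
It is congruent to $X^\nu T_{\hat w}$ modulo shorter elements of the basis.

Let us say that a term $h\tau^\mu w$, $h\in\K$, \emph{has size} $\xi\in\h\times\{\mu\}\subset\Lambda_\R$ if $v(h\tau^\mu)\ge v(\xi)$ for all $v$. We attach to it the affine map $\eta\mapsto\xi+w\eta$ of $\Lambda_\R$; a product of terms then corresponds to the composition of the maps. By \eqref{eq:rho}, the term $\rho_js_{\beta_j}$ corresponds to the map with linear part $\bar s_j$ and fixed point $r_j\gamma$. Hence the term of $\Theta_{\nu,\lambda}$ in which reflections are chosen at the places $j_1<\dots<j_k$ has size
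$$
r_{j_1}\gamma+(r_{j_2}-r_{j_1})\bar s_{j_1}\gamma+\dots+(1-r_{j_k})\bar s_{j_1}\cdots\bar s_{j_k}\gamma\ \in\ \conv(W\gamma).
$$
If $k>0$, the group element of this term is shorter than $\hat w$, so it is not in $W\tau^\lambda W$. The second component of the size is then not in $W\lambda$, and the size is not a vertex of $\conv(W\gamma)$. The remaining term is $c\,X^\nu\hat w$, where $c=\prod_jc_{\beta_j}$ is invariant under the stabiliser $W_I$ of $\lambda$. We put
$$
\theta_\gamma=\Res\Big(e\sum_{\nu'\in W_I\nu}\Theta_{\nu',\lambda}\Big),\qquad m_\nu=\sum_{\nu'\in W_I\nu}X^{\nu'} .
$$
All terms of $e$ have size $0$. Therefore $\theta_\gamma$ is the sum of
\begin{equation}\label{eq:top}
\Res(e\,c\,m_\nu\tau^\lambda)=\frac{\mathcal P_I}{\mathcal P}\sum_{w\in W/W_I}w\Big(\frac{\mathbf c}{\mathbf c_I}\,c\,m_\nu\,\tau^\lambda\Big)
\end{equation}
and of terms whose sizes lie in $\conv(W\gamma)$ and are not vertices. In \eqref{eq:top} each monomial $Z^{\gamma'}$, $\gamma'\in W\gamma$, occurs once, with a coefficient of valuation zero. This proves \eqref{eq:theta} for generic $v$, and by continuity for all $v$. In particular the $\theta_\gamma$ have distinct leading exponents, so they are linearly independent.

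We now show that they span. Let $H_W$ be the finite Hecke algebra. Since $H_W\C[X]=\C[X]H_W$, the algebra $e\cH e$ is the sum of the spaces $e\C[X]T_{\hat w}e$, with $\hat w$ as above. For a simple reflection $s_i\in W_I$ we have $s_i\hat w=\hat ws_j$ with $s_j\in W$ simple, by the standard property of minimal double coset representatives. Thus $T_{\hat w}e=e_IT_{\hat w}e$, and
$$
e\C[X]T_{\hat w}e=e\,e_I\C[X]e_IT_{\hat w}e=e\,\C[X]^{W_I}T_{\hat w}e .
$$
The $m_\nu$ form a basis of $\C[X]^{W_I}$, and $\theta_\gamma$ differs from $e\,m_\nu T_{\hat w}e$ by contributions of shorter elements. We conclude by induction on the length of $\hat w$.

Finally, by \eqref{eq:top} the coefficients of $\tau^\lambda$ in the elements $\theta_{(\nu,\lambda)}$ span $\K^{W_I}$ over $\K^W$. All shifts $\tau^\mu$ in these elements have $\mu\in W\lambda$ or $|\mu|<|\lambda|$. Induction on $|\lambda|$ gives $\B^W=\K^W\cS$, which is the last statement.
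\end{proof}

\begin{cor}\label{co:newton}
Every non-zero $f=\sum a_\gamma\theta_\gamma\in\cS$ has a Newton polytope, namely the convex hull of the orbits $W\gamma$ with $a_\gamma\ne0$. For a $W$-invariant convex body $K$, the elements with $\Delta(f)\subset kK$ form a space of dimension asymptotic to $\vol(K)k^{2n}/|W|$ as $k\to\infty$.
\end{cor}

\begin{proof}
For generic $v$ the numbers $v(\theta_\gamma)$ are pairwise distinct, so $v(f)$ is the least of those that occur. The dimension is the number of $W$-orbits in $kK\cap\Lambda$.
\end{proof}

Here and below, the volume on $\Lambda_\R$ is normalised by $\Lambda$ and the volume on $\cV$ by the dual lattice. By the corollary, $\cS$ is a domain in which finitely generated sub-algebras have polynomial growth, so it is an Ore domain. Its skew field of fractions contains $\B^W$, and hence equals $\D^W$.

\section{Homomorphisms and piecewise linear maps}\label{se:pl}

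\subsection{Extension to difference operators}

\begin{lm}\label{lm:extend}
Let $F$ be a skew field which is complete with respect to a valuation $v$ with residue field $\C$. Every injective homomorphism $\phi:\cS\to F$ extends to an injective homomorphism $\hat\phi:\B\to F$.
\end{lm}

\begin{proof}
By Proposition \ref{pr:basis}, $\phi$ extends to $\B^W$. Choose a valuation $u$ of $\K$ which extends the restriction of $v\circ\phi$ to $\K^W$. We first prove that $u$ is monomial.

Fix $\lambda\in L'$ and put $f=\sum_{\mu\in W\lambda}\tau^\mu$. For non-zero $p\in\K^W$ write $p_\mu=\tau^\mu p\tau^{-\mu}$ and $\prod_{\mu\in W\lambda}(z-p_\mu)=\sum_j\sigma_jz^j$. Then $\sigma_j\in\K^W$ and
$$
\sum_j\sigma_j\,f\,p^j=0 .
$$
Applying $v\circ\phi$, we see that the minimum of $u(\sigma_j)+j\,u(p)$ is attained twice. By the theory of the Newton polygon, $u(p)=u(p_\mu)$ for some $\mu\in W\lambda$. A group is not a finite union of kernels of non-zero homomorphisms to $\R$, so a single $\mu$ serves for all $p$. For this $\mu$, the shift of $u$ by $\tau^\mu$ agrees with $u$ on $\K^W$, so it is one of the finitely many $W$-conjugates of $u$.

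The elements $\mu$ with this last property form finitely many cosets of the stabiliser of $u$ in $L'$, and we have shown that they meet every $W$-orbit. So the stabiliser has finite index, and $u$ is monomial by Lemma \ref{lm:mono}.

The residue field of $u$ is algebraic over that of $\K^W$, which is $\C$. Hence $u(X^\nu)\ne0$ for $\nu\ne0$, and the $W$-conjugates of $u$ are pairwise distinct. The decomposition group of $u$ is thus trivial, which means that $\K^W$ is dense in $\K$. So $\phi$ extends by continuity from $\K^W$ to $\K$.

By Galois descent $\B=\K\otimes_{\K^W}\B^W$, and we put $\hat\phi(p\otimes f)=\phi(p)\phi(f)$. This map is left $\K$-linear and right $\B^W$-linear. In particular
$$
\hat\phi(\tau^\mu)\phi(p)=\phi(p_\mu)\hat\phi(\tau^\mu)
$$
for $p\in\K^W$. As the shifts preserve $u$, the same holds by continuity for all $p\in\K$. Thus $\hat\phi$ is also right $\K$-linear, and therefore multiplicative. It is injective because $\T_q$ is simple and $\B$ is a localisation of $\T_q$.
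\end{proof}

\subsection{The induced map on valuations}

Let $\cS'$ be a second spherical sub-algebra, whose data we denote by primes; we keep the notation $\theta_\gamma$ for its basis. Let $\phi:\cS'\to\D^W$ be injective and let $v\in\cV$ be generic. We apply Lemma \ref{lm:extend} with $F=\widehat\D_v$, and denote by $g_v\gamma$ the leading exponent of $\hat\phi(Z^\gamma)$. The map $g_v:\Lambda'\to\Lambda$ is additive. Comparing commutators, and using Lemma \ref{lm:mono} for the valuation $v\circ\hat\phi$, we obtain
\begin{equation}\label{eq:gv}
q^{\omega(g_v\gamma,g_v\gamma')}=(q')^{\omega'(\gamma,\gamma')},\qquad v\circ\hat\phi=g_v^*v .
\end{equation}
Hence $g_v^*\omega$ is a non-zero multiple of $\omega'$ which does not depend on $v$. In particular $g_v$ is injective, and the rank of $\cS'$ is at most that of $\cS$.

Suppose that the ranks are equal. Then all the maps $g_v$ have the same orientation and the same index $\kappa=[\Lambda:g_v\Lambda']$. If $\cS'=\cS$, then $\kappa=1$.

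\begin{prop}\label{pr:pl}
There is a continuous $W$-invariant map $\psi:\cV\to\cV'/W'$ such that $v(\phi(f))=\psi(v)(f)$ for all $f\in\cS'$. It has the following properties:
\begin{enumerate}
\item On each chamber of a finite arrangement of hyperplanes, $\psi$ is induced by $g^*$, where $g$ is one of the maps $g_v$. For two adjacent chambers, these linear maps agree on the common wall up to an element of $W'$.
\item For every $W'$-invariant convex body $E\subset\cV'$ we have
$$
\kappa\vol(\psi^{-1}(E/W'))\ge\frac{|W|}{|W'|}\vol(E).
$$
\end{enumerate}
\end{prop}

\begin{proof}
For generic $v$ put $\psi(v)=W'g_v^*v$. Choose $\gamma_1,\dots,\gamma_{2n}\in\Lambda'$ in general position, so that $w_1\gamma_1,\dots,w_{2n}\gamma_{2n}$ are linearly independent for all $w_i\in W'$. By \eqref{eq:theta} and \eqref{eq:gv}, the leading exponent of $\phi(\theta_{\gamma_i})$ is $g_vw_i\gamma_i$ for some $w_i$. It takes finitely many values as $v$ varies. So only finitely many maps $g_v$ occur, and $\psi$ is bounded on bounded sets.

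A point of $\cV'/W'$ is determined by its values on the $\theta_\gamma$, since these give the support function of the convex hull of the orbit. The functions $v\mapsto v(\phi(\theta_\gamma))$ are continuous and $W$-invariant. Hence $\psi$ extends to a continuous $W$-invariant map on $\cV$. Choose finitely many hyperplanes outside which two of the maps $g^*$ give the same $W'$-orbit only if they differ by an element of $W'$. Then (1) follows by continuity.

The map $\psi$ is proper, because each $g^*$ is invertible. Remove from $\cV'/W'$ the images of the faces of codimension two of the arrangement, and the images of the fixed spaces of the non-trivial elements of $W'$. All these have codimension at least two, so the remainder is connected. Over it $\psi$ is a local homeomorphism: along a wall it is glued from two linear isomorphisms with the same orientation. So it is a covering of some degree $\delta\ge1$. Since $W$ acts freely on a general fibre, $\delta\ge|W|$. Each $g^*$ multiplies volumes by $\kappa$, so the left-hand side in (2) equals $\delta\vol(E)/|W'|$.
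\end{proof}

\section{Rigidity and the Dixmier property}\label{se:rigid}

\subsection{The Blaschke--Santal\'o inequality and rigidity}

We use the following classical result, including its equality case \cite{P,MP}.

\begin{theorem}[Blaschke, Santal\'o, Petty]\label{th:BS}
Let $C$ be a convex body with centroid at the origin, $C^\circ$ its polar, and $E$ a Euclidean ball of the same dimension centred at the origin. Then $\vol(C)\vol(C^\circ)\le\vol(E)\vol(E^\circ)$, with equality if and only if $C$ is an ellipsoid.
\end{theorem}

To treat $\cH$ we need Theorem \ref{th:rigid} for a slightly larger class of targets. A sub-algebra $\cR\subset\D^W$ is \emph{equivalent} to $\cS$ if $a\cR b\subset\cS$ and $a'\cS b'\subset\cR$ for some non-zero $a,b,a',b'\in\D^W$. Every non-zero $f\in\cR$ then has a Newton polytope, because $v(f)=\lim_k\frac1kv(af^kb)$ is concave in $v$.

\begin{theorem}\label{th:rigid2}
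Theorem \ref{th:rigid} holds for every injective homomorphism $\phi:\cS'\to\cR$, where $\cR$ is equivalent to $\cS$.
\end{theorem}

\begin{proof}
Choose a $W'$-invariant Euclidean norm on $\Lambda'_\R$, with unit ball $E$. The dual norm on $\cV'$ has unit ball $E^\circ$. For $v\in\cV$ put $\|v\|=|\psi(v)|$. By \eqref{eq:theta},
\begin{equation}\label{eq:norm}
\|v\|=\sup_{\gamma\ne0}\frac{-v(\phi(\theta_\gamma))}{|\gamma|}.
\end{equation}
This is a supremum of convex functions. So $C=\{v:\|v\|\le1\}$ is a $W$-invariant convex body with the origin in its interior. Its centroid is fixed by $W$, hence is the origin. By Proposition \ref{pr:pl},
\begin{equation}\label{eq:vol1}
\kappa\vol(C)\ge\frac{|W|}{|W'|}\vol(E^\circ).
\end{equation}

Next we estimate the polar body. Fix a generic $v$. The leading exponents of $\cS$ contain all lattice points of an open cone, and those of $\cR$ contain a translate of this set. So there are $f_1,\dots,f_\kappa\in\cR$ whose leading exponents represent the cosets of $g_v\Lambda'$ in $\Lambda$. Consider the elements
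$$
a\,\phi(\theta_\gamma)f_i\,b\in\cS,\qquad |\gamma|\le k,\quad 1\le i\le\kappa .
$$
They have distinct leading exponents, so they are linearly independent. Their number is asymptotic to $\kappa\vol(E)k^{2n}/|W'|$. By \eqref{eq:norm} their Newton polytopes lie in $-(k+k_0)C^\circ$, for a constant $k_0$. Corollary \ref{co:newton} gives
\begin{equation}\label{eq:vol2}
\vol(C^\circ)\ge\kappa\frac{|W|}{|W'|}\vol(E).
\end{equation}
Multiplying \eqref{eq:vol1} by \eqref{eq:vol2} and comparing with Theorem \ref{th:BS}, we find that $|W'|=|W|$ and that $C$ is an ellipsoid, centred at the origin.

Thus $\|\cdot\|$ is a Euclidean norm, and each linear piece $g^*$ of $\psi$ is an isometry. Two isometries with the same orientation which agree on a hyperplane are equal. By Proposition \ref{pr:pl}(1), $\psi$ is therefore induced by a single linear map $g^*$ on the whole of $\cV$. This says that $\Delta(\phi(f))=g\Delta(f)$ for all $f$. The $W$-invariance of $\psi$ gives $g^{-1}Wg\subset W'$, and the two groups have the same order.

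Suppose finally that $g$ is bijective, and let $f\in\cR$ be non-zero. Let $g\gamma$ be its leading exponent at a generic $v$. The polytope $\Delta(f)$ is $W$-invariant, so it contains $\Delta(\phi(\theta_\gamma))=\conv(Wg\gamma)$. In particular $\phi(\theta_\gamma)$ also has leading exponent $g\gamma$. Subtracting from $f$ a suitable multiple of $\phi(\theta_\gamma)$, we get either zero or an element whose Newton polytope contains fewer lattice points. By induction $f\in\phi(\cS')$.
\end{proof}

For an endomorphism of $\cS$ we have $\kappa=1$, so the first statement of Theorem \ref{th:dixmier} is proved. We also obtain:

\begin{cor}
If $\cS'$ and $\cS$ are Morita equivalent, there is an isomorphism $\Lambda'\cong\Lambda$ which identifies $W'$ with $W$ and $(q')^{\omega'}$ with $q^\omega$.
\end{cor}

\begin{proof}
Since $\cS'$ is a domain, it is the endomorphism ring of a right ideal of $\cS$. This ring is a sub-algebra $\cR$ equivalent to $\cS$. By symmetry the ranks are equal, and we may assume $|W'|\le|W|$. The leading exponents of $\cR$ generate $\Lambda$, so the map $g$ of Theorem \ref{th:rigid2} is bijective.
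\end{proof}

\subsection{The whole Cherednik algebra}

The following fact is proved by the usual argument with intertwiners.

\begin{lm}\label{lm:simple}
For generic Hecke parameters, $\cH$ and $\cS$ are simple.
\end{lm}

\begin{proof}
It is enough to consider $\cH$. With $z=X^{a_i}$, it contains the intertwiners
$$
\Phi_i=(1-z^2)(T_i-b_{a_i})=p_i(z)s_i,\qquad p_i=(1-z^2)c_{a_i}.
$$
Let $I$ be a non-zero ideal. The operations $h\mapsto hp-\hat w(p)h$, $p\in\C[X]$, allow us to remove all terms but one from an element of $I$. Multiplying by intertwiners, an element of $\Omega$ and a denominator, we see that $J=I\cap\C[X]$ is non-zero.

Suppose that $J$ has a zero $x$. For $f\in J$ we have $\Phi_if\Phi_i=p_i(z)p_i(z^{-1})s_i(f)\in J$. So $s_ix$ is also a zero of $J$, unless $p_i(z)p_i(z^{-1})$ vanishes at $x$. By genericity there is a homomorphism $\ell:\C^\star\to\Q$ which sends $q$ to $1$ and the Hecke parameters to $0$. Define $\eta\in\h$ by $\langle\nu,\eta\rangle=\ell(X^\nu(x))$. The exceptional case can only occur if $a_i(\eta)=0$.

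By induction on the length, $\hat w^{-1}x$ is a zero of $J$ whenever no wall through $\eta$ separates $\mathcal A$ from $\hat w\mathcal A$. This applies to the translations by all points of $L'$ in some open cone. The corresponding shifts of $x$ are Zariski dense, which contradicts $J\ne0$. Hence $1\in J$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:dixmier}]
By Lemma \ref{lm:simple} all endomorphisms are injective. This settles the case of $\cS$. Let $\phi$ be an endomorphism of $\cH$, and put $e'=\phi(e)$ and $F=\D^W$. The ring $\D\rtimes W$ is the endomorphism ring of the right $F$-space $\D$, which has dimension $|W|$. In it $e$ has rank one, and $\cH e\otimes_\cS F=\D$.

We claim that $e'$ has rank one too. Let $\cH$ act on $\D$ through $\phi$, and consider the $(\cS,F)$-bimodule $M=e'\D$. Since $\cH e\cH=\cH$, we have $\D\cong\cH e\otimes_\cS M$. The $\cS$-torsion submodule of $M$ is an $F$-subspace of finite dimension. By the Ore condition it has a non-zero annihilator, so it is zero because $\cS$ is simple. Hence the non-zero elements of $\cS$ act bijectively on $M$, which is thus also a left $F$-space. It follows that $\D\cong M^{|W|}$ as right $F$-spaces, and the claim is proved.

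Choose non-zero $y\in e\cH e'$ and $y'\in e'\cH e$. As both idempotents have rank one, $f\mapsto yfy'(yy')^{-1}$ is an isomorphism of $e'\cH e'$ onto a sub-algebra $\cR\subset F$. We have $yy'\cS\subset\cR$ and $\cR\,yy'\subset\cS$, so $\cR$ is equivalent to $\cS$. Theorem \ref{th:rigid2} applies, with $\kappa=1$, and gives $\phi(e\cH e)=e'\cH e'$. Write $1=\sum_ih_ieh_i'$. Then every $h\in\cH$ satisfies
$$
h=\sum_{i,j}\phi(h_i)\,\big(e'\phi(h_i')\,h\,\phi(h_j)e'\big)\,\phi(h_j')\in\phi(\cH).\qedhere
$$
\end{proof}

\section{Automorphisms of the spherical sub-algebra}\label{se:aut}

In this section we prove Theorem \ref{th:aut}. The map $g$ attached to an automorphism is unique up to $W$, and it lies in $N$ by \eqref{eq:gv}. So we have a homomorphism $\Aut(\cS)\to N/W$.

\subsection{The kernel}

Let $\phi$ be in the kernel. Then $\phi(\theta_\gamma)-\chi(\gamma)\theta_\gamma$ is a combination of basis elements with smaller Newton polytopes, for some $W$-invariant function $\chi:\Lambda\to\C^\star$. The map $\phi\mapsto\chi$ is multiplicative.

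For generic $v$ we have $g_v\in W$, and after composing $\hat\phi$ with an element of $W$ we may assume $g_v=1$. Then $\hat\phi$ extends to a continuous endomorphism of $\widehat\D_v$, with
$$
\hat\phi(Z^\gamma)=\chi_v(\gamma)Z^\gamma+\hbox{terms of higher valuation},
$$
where $\chi_v$ is a character of $\Lambda$. We have $\chi_v(\gamma)=\chi(\gamma)$ whenever $\gamma$ minimises $v$ on its orbit. If $v_0\in\cV$ has trivial stabiliser, there is an open cone of such $\gamma$ which serves for all $v$ near $v_0$. So $\chi_v$ is constant near $v_0$. The points $v_0$ form a connected set, hence $\chi_v$ does not depend on $v$. Therefore $\chi$ is a $W$-invariant character.

Suppose that $\chi=1$, so that $\phi-1$ is locally nilpotent on $\cS$. If $\hat\phi\ne1$, let $m\in\Lambda$ be such that $v(m)>0$ is the least amount by which $\hat\phi-1$ raises valuations; this minimum is attained on one of the generators of $\T_q$. Then
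$$
(\hat\phi-1)Z^\gamma=d(\gamma)Z^mZ^\gamma+\hbox{terms of higher valuation},
$$
where $d\neq0$ and $d(\gamma+\gamma')=d(\gamma)+q^{\omega(\gamma,m)}d(\gamma')$. Exchanging $\gamma$ and $\gamma'$, we see that $d(\gamma)$ is a non-zero constant multiple of $1-q^{\omega(\gamma,m)}$. Take $f\in\cS$ with leading exponent $\gamma$ such that $\omega(\gamma,m)\ne0$. Since $d(\gamma+km)=d(\gamma)\ne0$, the element $(\phi-1)^kf$ has leading exponent $\gamma+km$ for every $k$. This contradicts local nilpotence, so $\phi=1$.

\subsection{The image}

In the self-dual case $\Lambda=P\otimes\Z^2$. The $W$-invariant characters of $\Lambda$ are those of $(P/Q)^2$. Each of them rescales the $X^\nu$ and the elements of $\Omega$ and fixes all $T_i$, so it gives an automorphism of $\cS$. This identifies the kernel.

The group $W$ spans $\End(P_\Q)$. By the Skolem--Noether theorem every $g\in N$ therefore has the form $u\otimes A$, and after rescaling $u\in GL(P)$ and $A\in GL_2(\Z)$. As $u$ normalises $W$, it is orthogonal and permutes the reflections. It also preserves $Q=\sum_w(1-w)P$, so it permutes the roots. Since $g$ preserves $\omega$, we have $\det A=1$. Hence $N=(SL_2(\Z)\times\Aut(R))/\{\pm1\}$.

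The group $\Aut(R)/W$ is realised by the diagram automorphisms. Cherednik \cite[\S3.2]{Ch} constructs two further automorphisms of $\cH$ which fix $T_1,\dots,T_n$. The first is the conjugation by the Gaussian. It fixes $X^\nu$ and sends $\tau^\lambda$ to a multiple of $X^{\pm\lambda}\tau^\lambda$, so $A=\left(\begin{smallmatrix}1&\pm1\\0&1\end{smallmatrix}\right)$. The second is the Fourier automorphism, which sends $X^\nu$ to $Y^{-\nu}$. The $Y^\nu$ are products of the $T_i^{\pm1}$ and of elements of $\Omega$, so the symmetric polynomials in $Y$ have Newton polytopes in $0\oplus\h$. The corresponding matrix thus has the form $\pm\left(\begin{smallmatrix}0&-1\\1&k\end{smallmatrix}\right)$. These two matrices generate $SL_2(\Z)$, and Theorem \ref{th:aut} follows. \qed

In type $\check{C_n}C_n$ we have $\Lambda=\Z^n\otimes\Z^2$, and the same computation gives $N/W=PSL_2(\Z)$ and $\Hom(\Lambda,\C^\star)^W=(\Z/2)^2$.

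\section{Confluent Zhedanov algebras and Painlev\'e cubics}\label{se:conf}

In the confluent cases there is no Weyl group symmetry to centre a convex body, and we replace Theorem \ref{th:BS} by a count in the plane. In this section $\T_q$ is generated by $x^{\pm1},y^{\pm1}$ with $yx=qxy$, and $x^iy^j$ has exponent $(i,j)$. For a primitive integral $v$ and $f\in\T_q$, the \emph{initial form} of $f$ is the sum of the terms on which $v$ is minimal. We denote by $\ell_v(f)$ the lattice length of the corresponding face of $\Delta(f)$, and call $-v(f)$ its \emph{height}.

\subsection{Embedding into the quantum torus}

\begin{lm}\label{lm:embed}
The formulae $X_2=y$, $X_3=y^{-1}(x-\omega_1)$, $X_1=q^{\frac12}x^{-1}G$, where
$$
G=q^{-1}\epsilon_2X_2^2-q^{-\frac12}\omega_2X_2+\omega_4-q^{\frac12}\omega_3X_3+q\epsilon_3X_3^2,
$$
embed $\cZ$ in $\T_q$. The elements of degree at most $k$ in $X_1,X_2,X_3$ form a space of dimension $1+3k(k+1)/2$.
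\end{lm}

\begin{proof}
We have $x=X_2X_3+\omega_1$, together with
$$
[X_2,X_3]=(1-q^{-1})x,\qquad X_2x=qxX_2,\qquad X_3x=q^{-1}xX_3 .
$$
This gives \eqref{z2}. The left-hand sides of \eqref{z1} and \eqref{z3} are $x^{-1}[X_2,G]$ and $qx^{-1}[G,X_3]$, and expanding the commutators gives the right-hand sides. Modulo \eqref{z3}, the relation \eqref{z4} reads $xX_1=q^{\frac12}G$. So we have a homomorphism.

Let $f_0$ be a general linear combination of $X_1,X_2,X_3$ and let $\Pi=\Delta(f_0)$. The table shows that $\Pi$ contains the origin in its interior. Let $j\in\{0,1,2\}$ be the degree of $q^{-1}\epsilon_2y^2-q^{-\frac12}\omega_2y+\omega_4$. The boundary of $\Pi$ passes through the consecutive vertices
$$
(-1,j),\qquad(0,1),\qquad(1,-1),\qquad
\begin{cases}(1,-2)&\hbox{if }\epsilon_3=1,\\(-1,-1)&\hbox{if }\epsilon_3=0.\end{cases}
$$
We call the three edges between them \emph{distinguished}. They have height $1$, and they belong to the pairs $\{X_1,X_2\}$, $\{X_2,X_3\}$, $\{X_3,X_1\}$ respectively. On each of them the two generators of the pair have valuation $-1$, the ratio of their initial forms is a non-constant monomial, and the third generator has non-negative valuation.

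By the relations, $\cZ$ is spanned by the ordered monomials in which at least one generator is absent, and there are $3k$ of these in degree $k\ge1$. A non-trivial combination of them of top degree $k$ has valuation exactly $-k$ on some distinguished edge. So they are linearly independent in $\T_q$.
\end{proof}

As $\cZ$ has polynomial growth and contains $x$ and $y$, it is an Ore domain with skew field of fractions $\D$. For primitive $v$ we define a number $n_v$, and the \emph{excess} of an element $f\in\cZ$, by
$$
n_v=\inf\Big\{\frac{\ell_v(f)}{-v(f)}:f\in\cZ,\ v(f)<0\Big\},\qquad \varepsilon_v(f)=\ell_v(f)+n_v\,v(f).
$$

\begin{lm}\label{lm:excess}
The excess of $f_0$ is $1$ on the distinguished edges and $0$ for all other $v$. Moreover $\sum_vn_v\le8$.
\end{lm}

\begin{proof}
If $v$ is not normal to an edge of $\Pi$, then $n_v=\varepsilon_v(f_0)=0$. On a distinguished edge of length one, some generator has a monomial initial form of valuation $-1$, so $n_v=0$ and the excess is $1$.

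For the other edges we use the following observation. Suppose that $v(P)=-1$ and that $\cZ$ lies in the algebra generated by $P$ and by the monomials of non-negative valuation. Then the initial form of an element of valuation $-k<0$ is divisible by that of $P^k$. If $P\in\cZ$, it follows that $n_v=\ell_v(P)$.

If $\omega_1\ne0$, two edges remain. For the bottom edge $v=(0,1)$ we take $P=X_3$ and get $n_v=1$. This edge has length $2$. Its height is $2$ if $\epsilon_3=1$, while for $\epsilon_3=0$ it is distinguished, of height $1$. The left edge $v=(1,0)$ is an edge of $\Delta(X_1)$ of height $1$ and length at most $4$, and we take $P=X_1$.

If $\omega_1=0$, the remaining edges are edges of $\Delta(X_1)$, with normals among $(1,0)$, $(3,1)$, $(2,1)$, $(1,1)$ and total length at most $4$. On each of them $v(X_1)=-1$ and $v(X_2),v(X_3)\ge0$, so we take $P=X_1$ again.
\end{proof}

\subsection{Proof of Theorem \ref{th:conf}}

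An injective endomorphism $\phi$ of $\cZ$ extends to $\D$. By Lemma \ref{lm:mono} it induces the map
$$
\psi:\R^2\to\R^2,\qquad \psi(v)=v\circ\phi=\big(v(\phi(x)),v(\phi(y))\big).
$$
Since $\phi(y)\phi(x)=q\phi(x)\phi(y)$, the linear pieces of $\psi$ lie in $SL_2(\Z)$. So $\psi$ winds $d\ge1$ times around the origin.

We recall the following form of Noether's formula \cite{PR,HM}. If a closed sequence of lattice vectors $v_i$ winds $d$ times around the origin, with $\det(v_i,v_{i+1})=1$ and $v_{i-1}+v_{i+1}=a_iv_i$, then $\sum_i(3-a_i)=12d$.

Choose such a sequence winding once, and so fine that $\psi$ is linear on each of its cones. Write $\psi(v_{i-1})+\psi(v_{i+1})=(a_i+k_{v_i})\psi(v_i)$, and put $k_v=0$ for all other primitive $v$. Applying the formula to the sequence and to its image, we obtain
$$
\sum_vk_v=12(1-d).
$$
The numbers $k_v$ do not change if the sequence is refined. For any $f\in\T_q$ and any sufficiently fine sequence, $\ell_{v_i}(f)=a_iv_i(f)-v_{i-1}(f)-v_{i+1}(f)$. Hence, for $f\in\cZ$,
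\begin{equation}\label{eq:bend}
\ell_v(\phi(f))=\ell_{\psi(v)}(f)-k_v\,v(\phi(f)).
\end{equation}
Since $\phi(\cZ)\subset\cZ$, this implies $n_v\le n_{\psi(v)}+k_v$. Summing over $v$, we get
$$
(d-1)\Big(12-\sum_vn_v\Big)\le0 .
$$
By Lemma \ref{lm:excess} we have $d=1$, and all the inequalities are equalities. Now \eqref{eq:bend} says that $\varepsilon_v(\phi(f))=\varepsilon_{\psi(v)}(f)$.

It follows that $\Pi'=\Delta(\phi(f_0))$ contains the origin in its interior, that it has three distinguished edges of height $1$ and excess $1$, and that its other edges have excess $0$. Let $\cZ^k$ be the space of $f\in\cZ$ with $\Delta(f)\subset k\Pi'$. It contains the image under $\phi$ of all elements of degree at most $k$, and $\cZ=\bigcup_k\cZ^k$. By Lemma \ref{lm:embed} it is therefore enough to prove that
\begin{equation}\label{eq:count}
\dim\cZ^k/\cZ^{k-1}\le3k\qquad\hbox{for }k\ge1 .
\end{equation}

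Suppose that $\Delta(f)\subset t\Pi'$ for a real $t>0$, and that $\Delta(f)$ meets an edge of $t\Pi'$ of excess $0$. By the definition of $n_v$, it then contains the whole of this edge. Continuing along the boundary in either direction, we see that it reaches the two nearest distinguished edges. These have height $t$, so the least $t$ with $\Delta(f)\subset t\Pi'$ is an integer. Thus an element of $\cZ^k$ with no terms on the three distinguished edges of $k\Pi'$ belongs to $\cZ^{k-1}$.

A distinguished edge of $k\Pi'$ has length $k(n_v+1)$, while a non-zero initial form supported on it has length at least $kn_v$. So all terms of $f$ on this edge vanish as soon as $k+1$ coefficients, counted from its ends, vanish. This imposes at most $k+1$ linear conditions for the first edge. Once they hold, the coefficient at the end of the second edge which faces the first is zero, by the previous paragraph. So the second edge requires at most $k$ further conditions. For the third edge both end coefficients are then zero, and $k-1$ conditions suffice. The total is $3k$, which proves \eqref{eq:count} and the theorem. \qed

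\end{document}
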